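\documentclass[leqno,11pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}

\newtheoremstyle{citing}{}{}{}{}{\bfseries}{.}{.5em}{\thmnote{#3}}
\theoremstyle{citing}
\newtheorem*{varthm}{}

\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\SU}{\mathcal{SU}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calT}{\mathcal{T}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\im}{im}

\begin{document}

\title[$\SU_X(r)$ and its birational automorphisms]{The moduli space of vector bundles with trivial determinant over a curve and its birational automorphisms}
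\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\SU_X(r)$ be the moduli space of semi-stable bundles of rank $r\ge2$ and trivial determinant on an arbitrary smooth complex projective curve $X$ of genus $g\ge2$. For $g\ge3$ it has only finitely many automorphisms. We prove that its group of birational automorphisms is, on the contrary, always generically $n$-transitive for every $n$. The proof rests on a family of birational involutions, indexed by pairs of line bundles and obtained by transposing a matrix. For $g=2$ and $r=3$, one member of the family is the involution of the double cover of $\PP^8$ branched along the Coble sextic.
\end{abstract}

\maketitle

\section*{Introduction}

Throughout the paper, $X$ is a smooth projective complex curve of genus $g\ge2$, with canonical bundle $K$, and $J^d$ is the variety of line bundles of degree $d$ on $X$. For $r\ge2$ and $\Lambda\in J^d$, let $\SU_X(r,\Lambda)$ be the moduli space of semi-stable bundles of rank $r$ and determinant $\Lambda$, and put $\SU_X(r)=\SU_X(r,\OO_X)$.

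In genus 2 the first two of these spaces are classical. We have $\SU_X(2)\cong\PP^3$ \cite{NR69}, and $\SU_X(3)$ is a double cover of $\PP^8$ \cite{Las96}. Its covering involution is $E\mapsto\iota^*E^*$, where $\iota$ is the hyperelliptic involution. The branch locus, the \emph{Coble sextic}, is dual to the Coble cubic \cite{Ort05}, \cite{Ngu04}, and it is deduced in \cite{Ngu04} that $X$ can be recovered from $\SU_X(3)$, and even from its stable locus.

For $g\ge3$ the biregular theory is complete. The moduli space determines the curve, and its automorphism group is finite: it is obtained from automorphisms of $X$, tensor products with line bundles, and duality \cite{KP95}, \cite{HR04}, \cite{BGM13}. The birational theory is far less developed. A.~King and A.~Schofield \cite{KS99} show that $\SU_X(r,\Lambda)$ is birational to the product of a projective space with $\SU_X(h)$, where $h=\gcd(r,d)$. Birational questions are thereby reduced to the case of trivial determinant, on which their method gives no information. One of the first such questions is whether the description of the automorphisms extends to birational maps. We show that it fails very strongly.

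Let us say that a group $G$ of birational automorphisms of a variety $Y$ is \emph{generically $n$-transitive} if there is a dense open set $U\subset Y^n$ with the following property: for any $(y_i)$ and $(y_i')$ in $U$, some element of $G$ is a local isomorphism at every $y_i$ and sends $y_i$ to $y_i'$. Our main result is:

\begin{varthm}[Theorem \ref{thm:main}]
For every curve $X$ of genus $g\ge2$, every $r\ge2$ and every $\Lambda$, the group of birational automorphisms of $\SU_X(r,\Lambda)$ is generically $n$-transitive for all $n$.
\end{varthm}

In this respect all these groups behave like Cremona groups. Already the case $n=1$ says that any two general points of the moduli space have isomorphic Zariski neighborhoods. The theorem does not decide whether $\SU_X(r)$ is rational, and we make no claim about that question.

The birational maps that we use are explicit. Given $L,L'\in J^g$ and a general $E\in\SU_X(r)$, the pairing
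\begin{equation*}
H^0(E\otimes L)\otimes H^0(E^*\otimes L')\to H^0(L\otimes L')
\end{equation*}
is an $r\times r$ matrix of sections. This matrix, together with one half of the zeros of its determinant, determines $E$. Transposing the matrix and keeping the same half gives a birational involution $\tau_{L,L'}$. When $X$ is hyperelliptic and $L'=\iota^*L$, it is $E\mapsto\iota^*E^*$. So the involution of the Coble double cover has a birational counterpart on every curve and in every rank. We study these involutions where the matrix acquires corank 2, and find that an invariant function must be constant along so many Hecke curves that it is constant.

Several ingredients have a history. The description of a bundle by points and lines goes back to A.~Tyurin \cite{Tyu65}, and the resulting fibration of $\SU_X(r)$ over $|L^r|$ is studied by M.~Bolognesi and S.~Brivio \cite{BB12}. Factoring a matrix according to a partition of the zeros of its determinant is familiar from the theory of Yang--Baxter maps \cite{Ode03}. Hecke curves are due to M.~S.~Narasimhan and S.~Ramanan \cite{NR78}. The local picture in Section \ref{sec:corank} is the Atiyah flop, and the model for a continuous family of birational involutions is the family of reflections of a cubic hypersurface \cite{Man86}. A different notion of birational infinite transitivity, which uses regular automorphisms of a model, is studied in \cite{BKK13}.

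\section{Definitions and preliminaries}

We write $M=\SU_X(r)$, and $M^s$ for the stable locus. We denote by $\calB$ the stack of all rank $r$ bundles with trivialized determinant. It is smooth and irreducible of dimension
\begin{equation*}
\delta=(r^2-1)(g-1),
\end{equation*}
and the stable bundles are dense in it. The cotangent space of $M^s$ at $E$ is the space of traceless maps $\theta:E\to E\otimes K$. The word \emph{general} always refers to a dense Zariski open set. We often omit the sign $\otimes$ between line bundles.

Let $F$ be a vector bundle, $D$ a reduced divisor, and $k=(k_c)_{c\in D}$ a collection of lines $k_c\subset F_c$. The \emph{modification} of $F$ along $k$ is the sheaf of sections of $F(D)$ whose polar part at each $c\in D$ lies in $k_c$. For $L\in J^g$, a reduced divisor $D\in|L^r|$ and lines $k_c\subset\CC^r$, we write
\begin{equation*}
E(L,D,k)
\end{equation*}
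for the modification of $\CC^r\otimes L^{-1}$ along $k$. It has trivial determinant and depends algebraically on $(L,D,k)$. Conversely, let $\alpha:\CC^r\otimes L^{-1}\to E$ be a map whose determinant has a reduced divisor $D$. Near a point of $D$, with local coordinate $\zeta$, the map is equivalent to $\operatorname{diag}(\zeta,1,\dots,1)$. Hence
\begin{equation}\label{eq:tyurin}
E\cong E\bigl(L,D,(\ker\alpha(c))_{c\in D}\bigr).
\end{equation}

Let $a=(L,L')\in J^g\times J^g$. A bundle $E\in\calB$ is \emph{non-special} for $a$ if
\begin{equation*}
H^1(E\otimes L)=H^1(E^*\otimes L')=0.
\end{equation*}
Then $E\otimes L$ and $E^*\otimes L'$ both have exactly $r$ independent sections. After a choice of bases, evaluation gives maps
\begin{equation}\label{eq:eval}
\CC^r\otimes L^{-1}\xrightarrow{\ \alpha\ }E\xrightarrow{\ \beta\ }\CC^r\otimes L'.
\end{equation}
We call $E$ \emph{regular} for $a$ if moreover $\det\alpha$ and $\det\beta$ are non-zero and have reduced divisors $D\in|L^r|$ and $D'\in|L'^r|$. We call it \emph{transverse} for $a$ if it is regular and $D\cap D'=\emptyset$. All three conditions are open in $(a,E)$.

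\begin{lem}\label{lem:dict}
Let $E$ be non-special for $a$, let $z\in X$, and put
\begin{equation}\label{eq:ST}
S=K^{-1}L'(-z)\in J^{1-g},\qquad T=KL^{-1}(z)\in J^{g-1}.
\end{equation}
Evaluation at $z$ identifies $\Hom(E,T)$ with the annihilator of $\im\alpha(z)$, and $\Hom(S,E)$ with $\ker\beta(z)$.
\end{lem}

\begin{proof}
The first assertion is the Serre dual of the exact sequence
\begin{equation*}
H^0(E\otimes L)\to(E\otimes L)_z\to H^1(E\otimes L(-z))\to0.
\end{equation*}
The second is the first, applied to $E^*$ and $L'$.
\end{proof}

In particular, for a regular bundle,
\begin{equation}\label{eq:DD}
\begin{split}
D&=\{z: H^0(E\otimes L(-z))\ne0\},\\
D'&=\{z: H^0(E^*\otimes L'(-z))\neq0\}.
\end{split}
\end{equation}
These are the traces of the theta divisor of $E$ on two copies of $X$ in $J^{g-1}$.

\section{An involution given by transposition}

Let $\calT$ be the variety of quadruples $p=(N,B,D,L)$ where
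\begin{itemize}
\item $N\in J^{2g}$, and $B$ is an $r\times r$ matrix of sections of $N$ with $\det B\ne0$;
\item $L\in J^g$, and $D\in|L^r|$ satisfies $D\le\dv(\det B)$.
\end{itemize}
We put $L'=NL^{-1}$ and $D'=\dv(\det B)-D$, and we say that $p$ lies over $a=(L,L')$. Transposition defines an involution of $\calT$ over $J^g\times J^g$:
\begin{equation*}
p=(N,B,D,L)\longmapsto p^t=(N,B^t,D,L).
\end{equation*}

Let $\calT^\circ\subset\calT$ be the open set where $\dv(\det B)$ is reduced. For $p\in\calT^\circ$, the matrix $B(c)$ has corank 1 at each $c\in D$, and we set
\begin{equation*}
E(p)=E\bigl(L,D,(\ker B(c))_{c\in D}\bigr).
\end{equation*}
The map $B:\CC^r\otimes L^{-1}\to\CC^r\otimes L'$ factors through $E(p)$, and the two factors degenerate along $D$ and $D'$. If $E(p)$ is non-special, then these factors, being injective, are the evaluation maps \eqref{eq:eval} for suitable bases, so $E(p)$ is transverse.

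Conversely, a transverse bundle $E$ with a choice of bases gives the point $p=(LL',\beta\alpha,D,L)$ of $\calT^\circ$, and $E\cong E(p)$ by \eqref{eq:tyurin}. We define
\begin{equation*}
\tau_a(E)=E(p^t).
\end{equation*}
A change of bases multiplies $B$ on both sides by constant matrices, so it does not affect the isomorphism class of $\tau_a(E)$.

If $r=2$ and $L=L'$, then $D=D'$ by \eqref{eq:DD}, because $E\cong E^*$. We therefore let the parameter $a$ vary in
\begin{equation*}
A=\begin{cases} J^g\times J^g&\text{if } r\ge3,\\ \{(L,L'): L\ne L'\}&\text{if } r=2.\end{cases}
\end{equation*}

\begin{lem}\label{lem:split}
For every $a\in A$, a general direct sum $\xi_1\oplus\dots\oplus\xi_r$ of line bundles of degree 0 with trivial product is transverse for $a$.
\end{lem}

\begin{proof}
Each $\xi_i$ is general in $J^0$, so $\xi_iL$ and $\xi_i^{-1}L'$ are non-special, and their unique divisors $D_i$ and $D_i'$ are reduced. We must see that these $2r$ divisors are disjoint. Let $\Theta\subset J^{g-1}$ be the theta divisor. In additive notation,
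\begin{equation*}
z\in D_i\iff \xi_i\in\Theta+z-L,\qquad z\in D_i'\iff\xi_i\in\Theta+L'-K-z.
\end{equation*}
These two translates of $\Theta$ are distinct for all but finitely many $z$. So the $\xi_i$ for which $D_i$ meets $D_i'$ form a set of dimension at most $g-1$.

If $r\ge3$ and $i\ne j$, the pair $(\xi_i,\xi_j)$ is general in $J^0\times J^0$, so divisors with different indices are disjoint. If $r=2$, then $\xi_2=-\xi_1$, and
\begin{equation*}
z\in D_2\iff\xi_1\in\Theta+L-K-z,\qquad z\in D_2'\iff\xi_1\in\Theta+z-L'.
\end{equation*}
As $L\ne L'$, the four translates are pairwise distinct for all but finitely many $z$, and we conclude as before.
\end{proof}

Let $\Omega\subset A\times M^s$ be the open set of pairs $(a,E)$ such that $E$ is transverse and $\tau_a(E)$ is stable and non-special.

\begin{prop}\label{prop:inv}
The map $(a,E)\mapsto(a,\tau_a(E))$ is a regular involution of $\Omega$, and $\Omega$ has a non-empty fiber over every $a\in A$. In particular each $\tau_a$ is a birational involution of $M$.
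\end{prop}

\begin{proof}
The construction can be carried out in families, so it defines a morphism $\Omega\to A\times M^s$. If $E=E(p)$ and $E(p^t)$ is non-special, then $E(p^t)$ is transverse, and $p^t$ is the point attached to it for suitable bases. Hence $\tau_a\tau_a(E)=E$, and $\Omega$ is mapped to itself.

Fix $a$, and let $P$ be the open set of points $p\in\calT^\circ$ over $a$ with $E(p)$ non-special. It parametrizes the transverse bundles with bases, so it is irreducible, and its general point gives a stable bundle. By Lemma \ref{lem:split}, $P$ contains a point with $B$ diagonal. So $P\cap P^t$ is a dense open subset of $P$ on which transposition acts. For a general point $p$ of it, both $E(p)$ and $E(p^t)$ are stable.
\end{proof}

The next proposition is not needed later, but it explains the link with the Coble sextic.

\begin{prop}\label{prop:coble}
Let $X$ be hyperelliptic with involution $\iota$, and let $a=(L,\iota^*L)\in A$. Then $\tau_a(E)=\iota^*E^*$. In particular, for $g=2$ and $r=3$, $\tau_a$ is the covering involution of $\SU_X(3)\to\PP^8$.
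\end{prop}

\begin{proof}
The bundle $N=L\otimes\iota^*L$ is the pull-back of $\OO_{\PP^1}(g)$, and all its $g+1$ sections come from $\PP^1$. So if we dualize \eqref{eq:eval} and pull back by $\iota$, we get maps
\begin{equation*}
\CC^r\otimes L^{-1}\to\iota^*E^*\to\CC^r\otimes L'
\end{equation*}
whose composition is $B^t$. The first of them degenerates along $\iota(D')$. Since $\eta\otimes\iota^*\eta\cong K$ for all $\eta\in J^{g-1}$, Serre duality and \eqref{eq:DD} give $\iota(D')=D$. We conclude by \eqref{eq:tyurin}.
\end{proof}

\section{Matrices of corank two}\label{sec:corank}

Let $\Sigma_0$ be the variety of triples $(N,z,B)$ such that $B(z)$ has corank 2, and $\det B$ has a zero of order exactly 2 at $z$ and only simple zeros elsewhere. A line bundle of degree $2g$ has no base point, so $B\mapsto B(z)$ is a surjective linear map. It follows that $\Sigma_0$ is smooth and irreducible.

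Let $\Sigma\subset\calT$ be the set of points $p$ for which $(N,z,B)\in\Sigma_0$ for some (unique) $z$, and $z$ has multiplicity 1 in $D$. To lift a point of $\Sigma_0$ to $\Sigma$, one chooses $gr-1$ of the simple zeros and then an $r$-th root of $\OO(D)$. So $\Sigma\to\Sigma_0$ is a finite \'etale cover.

Let $\tilde\Sigma\to\Sigma$ be the $\PP^1$-bundle of lines $k\subset\ker B(z)$. For $(p,k)\in\tilde\Sigma$, we write $E(p,k)$ for the modification of $\CC^r\otimes L^{-1}$ along $k$ at $z$ and along $\ker B(c)$ at the other points $c$ of $D$. Again $B$ factors through $E(p,k)$. If this bundle is non-special, then it is regular and $D\cap D'=\{z\}$.

\begin{lem}\label{lem:example}
There is a point $(p,k)\in\tilde\Sigma$ such that $B$ is diagonal, $N\ne K(2z)$, and $E(p,k)=\xi_1\oplus\dots\oplus\xi_r$ is a non-special sum of line bundles with
\begin{equation*}
\ker\beta(z)=(\xi_1)_z,\qquad \im\alpha(z)=\bigoplus_{i\ne2}(\xi_i)_z.
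\end{equation*}
\end{lem}

\begin{proof}
Fix $z$. Choose $N\in J^{2g}$ and effective divisors $D_1',D_2,D_3,\dots,D_r$ of degree $g$, general subject to $z\in D_1'$ and $z\in D_2$. Each of these divisors has a unique residual divisor in $|N|$, which gives decompositions $D_i+D_i'\in|N|$ for $1\le i\le r$. For each $i$, the pair $(D_i,D_i')$ is general subject to the condition at $z$. So both halves are non-special and their sum is reduced.

We have $\dim|N|=g$ and $\dim|N(-z)|=g-1$, and a divisor has only finitely many decompositions. So, once $N$ is fixed, the divisors $D_i+D_i'$ are independent general members of $z+|N(-z)|$ for $i=1,2$, and of $|N|$ for $i\ge3$. Since $N$ is general, $|N|$ and $|N(-z)|$ have no base point. Thus the only coincidence is the point $z$, shared by the first two divisors.

Let $B$ be a diagonal matrix whose entries have these divisors. Take $D=\sum D_i$, any $r$-th root $L$ of $\OO(D)$, and for $k$ the second coordinate line. Then the assertions hold with $\xi_i=L^{-1}(D_i)$.
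\end{proof}

\begin{lem}\label{lem:comp}
Transposition preserves every irreducible component of $\Sigma$.
\end{lem}

\begin{proof}
The components are disjoint, and each of them maps onto $\Sigma_0$. By Lemma \ref{lem:example}, each contains a point with $B$ diagonal, which is a fixed point.
\end{proof}

The key fact is that, when we approach $\Sigma$, the limit of $E(p)$ and the limit of $E(p^t)$ can be prescribed independently.

\begin{lem}\label{lem:arc}
Let $p\in\Sigma$, and let $k\subset\ker B(z)$ and $k'\subset\ker B^t(z)$ be a general pair of lines. There is a holomorphic arc $p_\epsilon$ in $\calT$, with $p_0=p$ and $p_\epsilon\in\calT^\circ$ for $\epsilon\ne0$, such that the families $E(p_\epsilon)$ and $E(p_\epsilon^t)$ extend to $\epsilon=0$ with fibers $E(p,k)$ and $E(p^t,k')$.
\end{lem}

\begin{proof}
Take a local coordinate $\zeta$ at $z$ and a local trivialization of $N$. We may assume that $B(z)=\operatorname{diag}(0,0,1,\dots,1)$. The upper left $2\times2$ block of $B$ is then $\zeta B_1+O(\zeta^2)$, and $B_1$ is invertible because $\det B$ vanishes to order exactly 2. Represent $k$ and $k'$ by vectors in $\CC^2$. The generality that we require is $(k')^tB_1k\ne0$.

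Let $C_0$ be a $2\times2$ matrix of rank 1 with $C_0k=0$ and $C_0^tk'=0$. Choose a matrix $C$ of sections of $N$ such that $C(z)$ has upper left block $C_0$, and put $B_\epsilon=B+\epsilon C$. Near $z$, the lower right block of $B_\epsilon$ is invertible, and the off-diagonal blocks vanish at $\zeta=\epsilon=0$. After the substitution $\zeta=\lambda\epsilon$, the Schur complement of the lower right block is therefore
\begin{equation*}
\epsilon\,\bigl(\lambda B_1+C_0+O(\epsilon)\bigr).
\end{equation*}
The quadratic polynomial $\det(\lambda B_1+C_0)$ has no constant term, and its linear coefficient is a non-zero multiple of $(k')^tB_1k$. So it has two simple roots, one of which is $0$. Hence the double zero of $\det B$ splits into two simple zeros of $\det B_\epsilon$, holomorphic in $\epsilon$. Let $c_\epsilon$ be the one that corresponds to $\lambda=0$. Then
\begin{equation*}
\ker B_\epsilon(c_\epsilon)\to k,\qquad\ker B_\epsilon^t(c_\epsilon)\to k'.
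\end{equation*}
Let $D_\epsilon$ be the sum of $c_\epsilon$ and of the zeros of $\det B_\epsilon$ near the points of $D-z$, and let $L_\epsilon$ be the $r$-th root of $\OO(D_\epsilon)$ near $L$. The arc $p_\epsilon=(N,B_\epsilon,D_\epsilon,L_\epsilon)$ has the required properties.
\end{proof}

We call a rational function $f$ on $M^n$ \emph{invariant} if
\begin{equation}\label{eq:invariant}
f(E_1,\dots,E_n)=f(\tau_aE_1,\dots,\tau_aE_n)
\end{equation}
as rational functions on $A\times M^n$.

\begin{prop}\label{prop:const}
Let $\tilde\Sigma'$ be an irreducible component of $\tilde\Sigma$. Assume that $E(p,k)$ is non-special for some point of $\tilde\Sigma'$, and that $(p,k)\mapsto E(p,k)$ is a dominant map $\tilde\Sigma'\to\calB$. If $f$ is invariant, then the rational function
\begin{equation*}
f\bigl(E(p,k),E_2,\dots,E_n\bigr)
\end{equation*}
on $\tilde\Sigma'\times M^{n-1}$ does not depend on $k$.
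\end{prop}

\begin{proof}
Let $\Sigma'$ be the component of $\Sigma$ below $\tilde\Sigma'$. Consider the irreducible variety of tuples $(p,k,k',E_2,\dots,E_n)$, with $p\in\Sigma'$, $k\subset\ker B(z)$ and $k'\subset\ker B^t(z)$, and take a general point of it. Let $p$ lie over $a$. Since $E(p,k)$ is regular and $D\ne D'$, we have $a\in A$. By Proposition \ref{prop:inv}, $(a,E_j)\in\Omega$ for $j\ge2$.

By Lemma \ref{lem:comp}, $(p^t,k')$ is a general point of the same component $\tilde\Sigma'$. So $E(p,k)$ and $E(p^t,k')$ are both stable and non-special, and each of
\begin{equation*}
\bigl(E(p,k),E_2,\dots,E_n\bigr),\qquad\bigl(E(p^t,k'),\tau_aE_2,\dots,\tau_aE_n\bigr)
\end{equation*}
is a general point of $M^n$. In particular $f$ is regular at both.

Take the arc of Lemma \ref{lem:arc}, with $p_\epsilon$ over $a_\epsilon$. For small $\epsilon\ne0$ we have $(a_\epsilon,E(p_\epsilon))\in\Omega$ and $\tau_{a_\epsilon}E(p_\epsilon)=E(p_\epsilon^t)$. Letting $\epsilon\to0$ in \eqref{eq:invariant}, we get
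\begin{equation*}
f\bigl(E(p,k),E_2,\dots,E_n\bigr)=f\bigl(E(p^t,k'),\tau_aE_2,\dots,\tau_aE_n\bigr).
\end{equation*}
The right-hand side does not involve $k$.
\end{proof}

\section{Chains and flags}

We now have to produce a component to which Proposition \ref{prop:const} applies, and to identify the directions of the Hecke curves $k\mapsto E(p,k)$. Lemma \ref{lem:dict} suggests describing $\tilde\Sigma$ in terms of line subsheaves and quotients.

A \emph{chain} is a diagram
\begin{equation*}
S\xrightarrow{\ \sigma\ }E\xrightarrow{\ \psi\ }T,\qquad S\in J^{1-g},\quad E\in\calB,\quad T\in J^{g-1},
\end{equation*}
where $\sigma$ and $\psi$ are non-zero and are taken up to scalars. It is a \emph{flag} if $\sigma$ and $\psi$ vanish nowhere and $\psi\sigma=0$. A \emph{pointed chain} is a chain with a point $z\in X$ at which $\psi\sigma$ vanishes. It determines $a=(L,L')$ through \eqref{eq:ST}. If $E$ is regular for this $a$, then $z\in D\cap D'$ by Lemma \ref{lem:dict}. We call the pointed chain \emph{admissible} if $E$ is regular and $D\cap D'=\{z\}$. This is an open condition on pointed chains.

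\begin{lem}\label{lem:hecke}
An admissible pointed chain, with a choice of bases, defines a point $(p,k)\in\tilde\Sigma$ with $E(p,k)=E$. If $E$ is stable, a cotangent vector $\theta$ at $E$ annihilates the derivative of the family $k\mapsto E(p,k)$ if and only if
\begin{equation*}
(\psi\theta\sigma)(z)=0.
\end{equation*}
\end{lem}

\begin{proof}
By Lemma \ref{lem:dict}, $\sigma(z)$ spans $\ker\beta(z)$, and $\ker\psi(z)=\im\alpha(z)$. So $\ker\beta(z)\subset\im\alpha(z)$, and $B=\beta\alpha$ has corank 2 at $z$. This gives $p\in\Sigma$, and we take $k=\ker\alpha(z)$.

Choose a basis $e_1,\dots,e_r$ of $\CC^r$ such that $e_1$ spans $k$ and $e_1,e_2$ span $\ker B(z)$. Near $z$, the bundle $E$ has the frame $v_1=e_1/\zeta$, $v_i=e_i$ for $i\geq 2$. Replacing $e_1$ by $e_1+ue_2$ replaces $v_1$ by $v_1+uv_2/\zeta$. So the Kodaira--Spencer class is represented by the polar part $(v_2\otimes v_1^*)/\zeta$, and its Serre pairing with $\theta$ is, up to sign, $v_1^*(\theta(z)v_2)$. Finally, $v_2$ spans $\ker\beta(z)$ and $v_1^*$ annihilates $\im\alpha(z)$.
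\end{proof}

\begin{prop}\label{prop:family}
Assume $(g,r)\ne(2,2)$. There is an irreducible closed substack $\calC$ of the stack of pointed chains which contains all the pointed flags, and whose general member is admissible.
\end{prop}

\begin{proof}
Apply Lemma \ref{lem:dict} to the bundle of Lemma \ref{lem:example}. The space $\Hom(S,E)$ is spanned by a map $\sigma$ with values in $\xi_1$, and $\Hom(E,T)$ by a map $\psi$ that factors through $\xi_2$. We obtain an admissible pointed chain $\gamma$ with $\psi\sigma=0$. Moreover $T\ne SK$, since $N\ne K(2z)$. It is enough to find an irreducible $\calC$ containing $\gamma$ and the pointed flags.

We start with lower bounds. Since $\chi(S^{-1}\otimes E)=0$, the space $\Hom(S,E)$ is, locally on $\calB\times J^{1-g}$, the kernel of a square matrix of some size $m$. So $\sigma$ is a point of $\PP^{m-1}$ subject to $m$ equations. The same is true of $\psi$. Hence the stack of chains has dimension at least $\delta+2g-2$ at every point, and so has the stack of pointed chains. Where $T\ne SK$, the space $\Hom(S,T)$ has dimension $g-1$. So at such points the substack of chains with $\psi\sigma=0$ has dimension at least $\delta+g-1$.

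Next we stratify the chains with $\psi\sigma=0$ by the numbers $i$ and $j$ of zeros of $\sigma$ and $\psi$. Such a chain amounts to two effective divisors, of degrees $i$ and $j$, and a bundle $E$ filtered by subbundles with successive quotients $\bar S$, $G$, $\bar T$. Here $\bar S$ and $\bar T$ are line bundles of degrees $1-g+i$ and $g-1-j$, and $G$ has rank $r-2$ and degree $j-i$. (If $r=2$, then $G=0$ and $i=j$.) The stack of such filtered bundles is irreducible, of dimension
\begin{equation*}
\delta+\chi(\bar S^{-1}\otimes G)+\chi(G^*\otimes\bar T)+\chi(\bar S^{-1}\bar T)=\delta+g-1-(r-1)(i+j).
\end{equation*}
The stratum is therefore irreducible, of dimension
\begin{equation}\label{eq:stratum}
\delta+g-1-(r-2)(i+j).
\end{equation}
The flags form the stratum $i=j=0$.

\medskip\noindent
{\bf Case 1:} $r\ge3$. By \eqref{eq:stratum}, every other stratum has dimension less than $\delta+g-1$. By the lower bound, the chain underlying $\gamma$ lies in the closure of the flags. We take for $\calC$ the product of this closure with $X$.

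\medskip\noindent
{\bf Case 2:} $r=2$ and $g\ge3$. We show that the whole stack of pointed chains is irreducible. Its components have dimension at least $5g-5$. By \eqref{eq:stratum}, the locus $\psi\sigma=0$ has dimension $4g-3$, which is smaller.

Suppose that $\psi\sigma\ne0$ and that $\sigma$ has $i$ zeros. Let $\bar S\subset E$ be the saturation of $S$, so that $E/\bar S=\bar S^{-1}$. The restriction of $\psi$ to $\bar S$ vanishes on a divisor $Z$ of degree $2g-2-i$, and $T=\bar S(Z)$. The map $\psi$ induces a map $u:\bar S^{-1}\to T|_Z$, and
\begin{equation*}
E=T\times_{T|_Z}\bar S^{-1}.
\end{equation*}
Conversely, any $\bar S$, $Z$ and $u$, together with the divisor of zeros of $\sigma$, define a chain, and $u$ matters only up to a scalar. There are finitely many choices for $z$. So this stratum has dimension
\begin{equation*}
g+2(2g-2-i)-1+i=5g-5-i.
\end{equation*}
Only $i=0$ can give a component. That stratum is irreducible, because the pairs $(z,Z)$ with $z\in Z$ form the variety $X\times\operatorname{Sym}^{2g-3}X$.
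\end{proof}

It remains to see that there are enough flags. By a \emph{pair} we mean a bundle $E\in\calB$ with a line subbundle $S$ of degree $1-g$. The pairs form an irreducible stack.

\begin{lem}\label{lem:subs}
A general $E\in\calB$ has $r+1$ line subbundles of degree $1-g$ whose fibers at a general point of $X$ are in general linear position. In particular, the stack of pairs dominates $\calB$.
\end{lem}

\begin{proof}
Fix $a=(L,L')\in A$. By Lemma \ref{lem:split} and \eqref{eq:tyurin}, the irreducible family of bundles $E(L,D,k)$ dominates $\calB$. So a general $E$ is of this form, with the $gr\ge r+1$ lines $k_c$ in general linear position. The subsheaf $k_c\otimes L^{-1}$ has saturation $k_c\otimes L^{-1}(c)$ in $E$, of degree $1-g$.
\end{proof}

\begin{lem}\label{lem:quots}
For a general pair $S\subset E$, there are $r-1$ flags
\begin{equation*}
S\to E\xrightarrow{\ \psi_i\ }T_i
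\end{equation*}
such that $\psi_1,\dots,\psi_{r-1}$ are linearly independent at a general point of $X$.
\end{lem}

\begin{proof}
The bundle $H=(E/S)^*$ is a general bundle of rank $s=r-1$ and degree $1-g$. We need $s$ generically independent line subbundles of $H$ of degree $1-g$. This is trivial for $s=1$, so let $s\ge2$.

Choose distinct $\eta_1,\dots,\eta_s\in J^{1-g}$, and let $H_0$ be the modification of $\bigoplus\eta_i$ along general lines at $(s-1)(g-1)$ general points. It has degree $1-g$. Each $\eta_i$ is a subbundle of $H_0$, and $\eta_i^{-1}\otimes(H_0/\eta_i)$ is a general modification, at the same points, of $\bigoplus_{j\ne i}\eta_i^{-1}\eta_j$. This last bundle has $h^1=(s-1)(g-1)$. By Serre duality, a modification along a general line at a general point lowers a non-zero $h^1$ by one. Hence
\begin{equation*}
H^1\bigl(\eta_i^{-1}\otimes(H_0/\eta_i)\bigr)=0\qquad\text{for all }i.
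\end{equation*}
So each $\eta_i$ deforms, as a subbundle, along any small deformation of $H_0$. Generic independence is an open condition, and the stack of bundles of rank $s$ and degree $1-g$ is irreducible, so the lemma follows.
\end{proof}

\begin{prop}\label{prop:noinv}
Assume $(g,r)\ne(2,2)$. For every $n$, every invariant rational function on $M^n$ is constant.
\end{prop}

\begin{proof}
Let $f$ be invariant, and let $U\subset(M^s)^n$ be a dense open set on which it is regular. At a point $(E,E_2,\dots,E_n)$ of $U$, the differential of $f$ in the first variable is a traceless map $\theta:E\to E\otimes K$. By symmetry, it suffices to prove that $\theta=0$.

Let $\calC$ be as in Proposition \ref{prop:family}. It dominates $\calB$ by Lemmas \ref{lem:subs} and \ref{lem:quots}. Its admissible members, with bases, form an irreducible family, which Lemma \ref{lem:hecke} maps into a single component of $\tilde\Sigma$. That component satisfies the assumptions of Proposition \ref{prop:const}. By Lemma \ref{lem:hecke} again,
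\begin{equation*}
(\psi\theta\sigma)(z)=0
\end{equation*}
at a general point of $\calC\times M^{n-1}$. By irreducibility, this holds at every point of $\calC\times M^{n-1}$ that lies over $U$. In particular $\psi\theta\sigma=0$ for every flag.

By Lemma \ref{lem:quots}, it follows that
\begin{equation*}
\theta(S)\subset S\otimes K
\end{equation*}
for a general pair $S\subset E$. By the irreducibility of the stack of pairs, this holds for every pair over $U$. Now take $E$ general and use Lemma \ref{lem:subs}. At a general point of $X$, the endomorphism $\theta$ has $r+1$ eigenlines in general linear position, so it is a scalar. Being traceless, it is zero.
\end{proof}

\section{Finishing the proof of the transitivity and non-abelian Torelli}

\begin{thm}\label{thm:main}
For every curve $X$ of genus $g\ge2$, every $r\ge2$ and every $\Lambda$, the group of birational automorphisms of $\SU_X(r,\Lambda)$ is generically $n$-transitive for all $n$. If $\Lambda=\OO_X$ and $(g,r)\ne(2,2)$, this is already true of the subgroup generated by the involutions $\tau_a$.
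\end{thm}

To pass from invariant functions to orbits, we use the following form of Rosenlicht's theorem \cite{Ros56}. The argument is the usual one; see \cite{AFKKZ13} for the case of regular automorphisms.

\begin{lem}\label{lem:ros}
Let $A$ and $Y$ be irreducible varieties, with $Y$ projective. Let $(a,y)\mapsto(a,\tau_ay)$ be a regular involution of a dense open set $\Omega\subset A\times Y$. Call a \emph{step} the passage from $y$ to $\tau_ay$, where $(a,y)\in\Omega$. If every invariant rational function on $Y$ is constant, then any two points of some dense open subset of $Y$ are joined by finitely many steps.
\end{lem}

\begin{proof}
Let $O_m(y)$ be the closure of the set of points reached from $y$ in $m$ steps. For general $y$ it is irreducible, being dominated by an open subset of $A^m$. It is then the fiber over $y$ of the closure $\Gamma_m\subset Y\times Y$ of the set of pairs joined by $m$ steps.

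A step can be undone, so $O_m(y)\subset O_{m+2}(y)$. For dimension reasons, there is an even $m$ such that equality holds for general $y$. For general $(a,b,y)$ we then have
\begin{equation*}
O_m(\tau_a\tau_by)\subset O_{m+2}(y)=O_m(y),
\end{equation*}
and the two ends have the same dimension. So the rational map $y\mapsto[O_m(y)]$ from $Y$ to its Hilbert scheme is unchanged by $\tau_a\tau_b$.

Let $f$ be a rational function pulled back by this map. Then $f'=f\circ\tau_a$ does not depend on $a$, so $f+f'$ and $ff'$ are invariant. They are constant, hence so is $f$. Thus $O_m(y)$ is independent of the general point $y$. As it contains $y$, it equals $Y$.

Therefore the constructible set of pairs joined by $m$ steps contains a dense open set $W\subset Y\times Y$. If $y$ and $y'$ lie in the open set $\operatorname{pr}_1(W)$, the fibers $W_y$ and $W_{y'}$ meet. So $y$ and $y'$ are joined by $2m$ steps.
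\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose first that $\Lambda=\OO_X$ and $(g,r)\ne(2,2)$. Take $Y=M^n$, and the open set of $(a,E_1,\dots,E_n)$ such that all $(a,E_i)$ lie in $\Omega$. By Propositions \ref{prop:inv} and \ref{prop:noinv}, Lemma \ref{lem:ros} applies. Each step is a local isomorphism of $M$ at all $n$ points, so the group generated by the $\tau_a$ is generically $n$-transitive.

The conclusion of the theorem is a birational property. It holds for $\Aff^m$ when $m\ge2$, because polynomial automorphisms act transitively on $n$-tuples of distinct points. This covers $\SU_X(2)\cong\PP^3$ in genus 2. It also passes from a quasi-projective variety $Y$ of positive dimension to $Y\times\Aff^m$. Indeed, we first move the $n$ distinct projections to $Y$ into position. We then translate along the fibers by a rational map $Y\dashrightarrow\Aff^m$ that is regular, with prescribed values, at these $n$ points.

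Finally, let $\Lambda\in J^d$ and $h=\gcd(r,d)$. By \cite{KS99}, the moduli space of bundles of rank $r$ and degree $d$ is birational to the product of the moduli space of bundles of rank $h$ and degree 0 with $\Aff^{(r^2-h^2)(g-1)}$. This equivalence is compatible with the determinant maps and an isomorphism $J^d\cong J^0$. We restrict it to general fibers. Since the isomorphism class of $\SU_X(r,\Lambda)$ depends only on $d$, we find that $\SU_X(r,\Lambda)$ is birational to $\SU_X(h)\times\Aff^{(r^2-h^2)(g-1)}$. When $h=1$, this is an affine space of dimension at least 3. All cases are now covered.
\end{proof}

\begin{cor}\label{cor:contract}
Assume $(g,r)\ne(2,2)$. The involutions $\tau_a$ form an uncountable set, and for general $a$ the involution $\tau_a$ contracts a divisor. In particular, the covering involution of the Coble double cover belongs to an irreducible family of birational involutions whose general member is not an automorphism.
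\end{cor}

\begin{proof}
The group generated by the $\tau_a$ is generically transitive, hence uncountable. So its set of generators is uncountable.

By \cite{DN89}, $M$ is locally factorial with Picard group $\ZZ$. Hence $\Aut(M)$ is a linear algebraic group. Moreover, a birational involution that contracts no divisor is an isomorphism in codimension one, so it preserves the ample generator and is an automorphism. If $n\dim M>\dim\Aut(M)$, there is a non-constant rational function on $M^n$ fixed by $\Aut(M)$ \cite{Ros56}. If $\tau_a$ were an automorphism for a Zariski dense set of $a$, this function would satisfy \eqref{eq:invariant}, contrary to Proposition \ref{prop:noinv}. The last assertion follows from Proposition \ref{prop:coble}.
\end{proof}

\begin{rmk}
The non-abelian Torelli theorems of \cite{KP95}, \cite{HR04} and \cite{BGM13} have two parts: an isomorphism of moduli spaces forces the curves to be isomorphic, and the isomorphism itself is a standard one. The proofs, like the one in \cite{Ngu04}, recover the curve from a structure that every isomorphism preserves, such as the Hitchin map, the minimal rational curves, or the branch locus of the theta map. The strong forms in \cite{HR04} and \cite{Ngu04} allow one to remove the strictly semi-stable locus.

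Theorem \ref{thm:main} and Corollary \ref{cor:contract} show that the second part has no analogue for arbitrary Zariski open subsets, whatever the curve and the rank. They leave open the birational form of the first part, that is, whether the function field of $\SU_X(r)$ determines $X$ when $(g,r)\ne(2,2)$.
\end{rmk}

\end{document}
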